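\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Small Pencils and Xiao's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fibrations, relative irregularity, gonality, Kneser's theorem}
\subjclass[2020]{14D06, 14H51, 14J29}

\begin{abstract}
Xiao's conjecture, in its modified form, bounds the relative irregularity
of a non isotrivial fibration of genus $g$ by $g/2+1$. We prove the bound
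$(0.52+o(1))g$ for all fibrations whose fibers have gonality $o(g)$ and are
not covers of bounded degree. The coefficient drops to the conjectured
value $1/2$ unless the cotangent bundle of the surface is destabilized on
the fibers by a divisor almost entirely contained in the ramification of
every pencil of small degree. The same results hold for the rank of the
unitary summand of the Hodge bundle.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi:S\to B$ be a non isotrivial fibration of a smooth complex
projective surface over a smooth curve, with fibers of genus $g\ge2$. Its
\emph{relative irregularity} $q_\pi=q(S)-g(B)$ is the dimension of the fixed
part of the Jacobians of the fibers. It is at most the \emph{unitary rank}
$u_\pi$, the rank of the flat summand in the Fujita decomposition of
$\pi_*\omega_{S/B}$.

Xiao showed that $q_\pi\le(5g+1)/6$ in general \cite{X2}, and that
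$q_\pi\le(g+1)/2$ when $B=\bP^1$ \cite{X1}. He expected the second bound to
hold over any base. Pirola \cite{P} and Albano and Pirola \cite{AP} found
counterexamples, all with $q_\pi=g/2+1$, and Barja, Gonz\'alez-Alonso and
Naranjo \cite{BGN} proposed the \emph{modified Xiao conjecture}
\begin{equation}\label{xiao}
q_\pi\le \frac g2+1 .
\end{equation}
They proved $q_\pi\le g-c_\pi$, where $c_\pi$ is the Clifford index of the
general fiber, and this gives \eqref{xiao} when $c_\pi$ is maximal. Their
inequality was improved by one for plane curves in \cite{FNP} and extended
to $u_\pi$ in \cite{GST}. At the opposite end, \eqref{xiao} holds for
hyperelliptic and bielliptic fibers \cite{Cai}. When $c_\pi$ is large, but
small compared with $g$, none of these results improves on the coefficient
$5/6$. This paper is about that range.

Throughout, $C$ is the geometric generic fiber of $\pi$. In the statements
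one may equally well take a very general fiber.

\begin{definition}
The \emph{covering degree} $\delta$ of $C$ is the least degree $\ge2$ of a
finite morphism from $C$ to a smooth curve. We write $\gamma$ for the
gonality of $C$.
\end{definition}

Thus $\delta\le\gamma$, with equality if $C$ is not a nontrivial cover of
an irrational curve. Our result is the following.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is an integer $N$ with the following
property. Let $\pi:S\to B$ be a non isotrivial fibration with $\delta\ge N$
and $\gamma\le g/N$. Then
\[
q_\pi\le u_\pi\le\Big(\frac12+\frac1{50}+\varepsilon\Big)g .
\]
Moreover, if $u_\pi\ge(\frac12+\varepsilon)g$, then:
\begin{enumerate}
\item $\Omega^1_S|_C$ is unstable, with destabilizing subbundle
$\omega_C(-R)$ for an effective divisor $R$;
\item for every map $C\to\bP^1$ of degree at most $g/N$, the ramification
divisor contains a subdivisor of $R$ of degree at least
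$\deg R-\varepsilon g$;
\item $(\sqrt3-1)g<\deg R<g-1$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the base, the singular fibers, the fixed abelian
variety, or the scrollar invariants of the pencil. Conditions (1)--(3) are
restrictive, so in many situations we obtain the conjectured coefficient.

\begin{corollary}\label{cor}
Let $\varepsilon\le1/50$ and let $N$ and $\pi$ be as in
Theorem~\ref{main}. Then $q_\pi\le u_\pi<(\frac12+\varepsilon)g$ in each of
the following cases:
\begin{itemize}
\item[(a)] $\Omega^1_S|_C$ is semistable;
\item[(b)] some rational function on $S$ has degree at most $g/N$ on $C$,
and its ramification points on $C$ are simple and lie on a single
irreducible curve of $S$;
\item[(c)] $C$ has two maps to $\bP^1$ of degree at most $g/N$ whose
ramification divisors have a common part of degree at most $2g/3$.
\end{itemize}
\end{corollary}

\begin{proof}
Otherwise (1)--(3) hold, and (1) excludes (a). The destabilizing subbundle
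is unique, so $R$ is cut out by a divisor on $S$. In case (b), $R$ contains
one ramification point by (2), hence all of them. There are at least $2g$
of these, against (3). In case (c), the common part has degree greater than
$(\sqrt3-1-2\varepsilon)g>2g/3$, again a contradiction.
\end{proof}

We do not prove the full conjecture. The bounds are asymptotic, fibers of
bounded covering degree or of gonality comparable to $g$ are not treated,
and a gap of $g/50$ remains for fibrations satisfying (1)--(3). Some
hypothesis on the fibers is unavoidable for a method that applies to
$u_\pi$, since the analogue of \eqref{xiao} for $u_\pi$ is false
(\cite{CD}, \cite{Lu}; see \cite{GST}).

The idea of the proof is as follows. A pencil of small degree attaches a
plane region to every space of sections on $C$. Kneser's theorem for field
extensions shows that, up to a small error, the region of a product
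contains the Minkowski sum of the regions of the factors. This gives a
quadratic form of Clifford's theorem (section~\ref{s:kneser}) and settles
the semistable case (section~\ref{s:ss}). In the unstable case $S$ carries
a foliation tangent to $C$ along $R$. Because the forms in the fixed part
are closed, many of them descend to cuspidal curves of large arithmetic
genus with normalization $C$ (section~\ref{s:flat}). For small $R$ this
contradicts Castelnuovo's bound (section~\ref{s:small}). For large $R$ we
show that differentiation along the foliation preserves the functions of
small degree. This allows us to use the quadratic Clifford theorem on the
cuspidal curves too (section~\ref{s:large}).

The use of subbundles of $\Omega^1_S|_C$, that is, of divisors supporting
the Kodaira--Spencer class, comes from \cite{GA}, \cite{BGN} and
\cite{GST}. Deducing Brunn--Minkowski inequalities from valuations is
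Okounkov's idea \cite{O}, and Kneser's theorem over a rational subfield of
a function field is a main tool of Couvreur and Z\'emor \cite{CZ}.

\smallskip
\noindent\textbf{Conventions.} If Theorem~\ref{main} fails for some
$\varepsilon$, there is a sequence of counterexamples with
\begin{equation}\label{seq}
\delta\to\infty,\qquad \gamma=o(g),\qquad
u_\pi\ge(\tfrac12+\varepsilon)g .
\end{equation}
We work with such a sequence, omit its index, and pass to subsequences
freely. The symbols $o$ and $O$ refer to it. We let $K$ be the algebraic
closure of $\bC(B)$, so that $C$ is a curve over $K$, and we put $F=K(C)$.
The degree of $y\in F$ is the degree of its divisor of poles.

\section{Small pencils and products of sections}\label{s:kneser}

Fix $x\in F$ of degree $\gamma$, with divisor of poles $A$. The product of
two subspaces is the span of the products of their elements. We recall the
linear version of Kneser's theorem.

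\begin{theorem}[\cite{HLX}]
Let $F/F_0$ be a finite separable extension and let $U,U'\subset F$ be
nonzero $F_0$-subspaces. Let $H$ be the field
$\{h\in F: hUU'\subset UU'\}$. Then
\[
\dim_{F_0} UU'\ge\dim_{F_0} U+\dim_{F_0} U'-[H:F_0].
\]
\end{theorem}

Take $F_0=K(x)$. If $UU'\ne F$ then $H\neq F$, so $[F:H]\ge\delta$ and
\begin{equation}\label{kneser}
\dim_{K(x)} UU'\ge\dim_{K(x)} U+\dim_{K(x)} U'-\gamma/\delta .
\end{equation}

Let $V$ be a $K$-space of global sections of a vector bundle $E$ on $C$,
let $E_F$ be the space of rational sections of $E$, and let $z$ be an
indeterminate. Every element of $V\otimes_KK(z)$ has a Taylor expansion in
powers of $z-x$ with coefficients in $E_F$. For $\lambda\ge0$ let
$V_\lambda\subset E_F$ be the set of coefficients of $(z-x)^\lambda$ in the
elements that vanish to order at least $\lambda$. It is a $K(x)$-subspace,
and
\[
V_0=K(x)V,\qquad V_{\lambda+1}\subset V_\lambda,\qquad
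\sum_\lambda\dim_{K(x)}V_\lambda=\dim_KV .
\]
The inclusion is obtained by differentiating in $z$. The sum counts the
graded pieces of a filtration of the $K(z)$-space $V\otimes_K K(z)$. For
line bundles we clearly have $V_\lambda V'_\mu\subset(VV')_{\lambda+\mu}$,
and similarly for exterior products in higher rank. Finally, $z=x$ defines
a closed point of degree $\gamma$ on $C_{K(z)}$. So if $V_\lambda\ne0$,
then $E_{K(z)}$ has a line subbundle of degree at least $\lambda\gamma$.

A \emph{profile} is a nonzero, non increasing, finitely supported function
$\rho:\mathbb N\to\mathbb N$. Its \emph{area} is $\sum\rho(\lambda)$, its
\emph{width} is the size of its support, and its \emph{height} is
$\rho(0)$.

\begin{lemma}\label{profiles}
For $i=1,2$ let $\rho_i$ be a profile of area $n_i$, height $h_i$ and width
$a_i=O(g/\gamma)$. Let $\kappa$ be a profile of area $k$ and height at most
$\gamma$ such that
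\[
\kappa(\lambda+\mu)\ge\rho_1(\lambda)+\rho_2(\mu)-\gamma/\delta
\qquad(\lambda<a_1,\ \mu<a_2).
\]
Then:
\begin{enumerate}
\item $k\ge(\sqrt{n_1}+\sqrt{n_2})^2-o(g)$;
\item if $a_1\ge a_2$ and $h_1\le h_2$, then $k\ge2(n_1+n_2)-o(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_i$ be the union of the rectangles
$[0,\lambda+1]\times[0,\rho_i(\lambda)]$ for $\lambda<a_i$. It has area
$n_i$. The sum $P_1+P_2$ lies in the union of the rectangles
$[0,\nu+2]\times[0,\kappa(\nu)+\gamma/\delta]$ for $\nu\le a_1+a_2-2$. Its
area therefore satisfies
\[
|P_1+P_2|\le k+\gamma+(a_1+a_2)\gamma/\delta=k+o(g).
\]
For $s\in[0,1]$, the column of $P_1+P_2$ over $s(a_1+a_2)$ contains the sum
of the columns of $P_i$ over $sa_i$. Integrating gives Bonnesen's
inequality
\[
|P_1+P_2|\ge(a_1+a_2)\Big(\frac{n_1}{a_1}+\frac{n_2}{a_2}\Big)
=2(n_1+n_2)+(a_1-a_2)\Big(\frac{n_2}{a_2}-\frac{n_1}{a_1}\Big).
\]
This proves (1) by Cauchy--Schwarz, and it proves (2) when $n_1\le n_2$.
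Using rows instead of columns gives the same inequality with $h_i$ in place
of $a_i$, and that proves (2) when $n_1\ge n_2$.
\end{proof}

We deduce a quadratic version of Clifford's theorem. It will be needed for
singular curves as well; see \cite[Ch.~IV]{Se} for their dualizing sheaves.

\begin{proposition}\label{clifford}
Let $Y$ be an integral projective curve with normalization $C$ and
arithmetic genus $p=O(g)$. Let $\cL$ be a line bundle on $Y$ of degree $e$,
with $0\le e=O(g)$, and put $V'=H^0(\omega_Y\otimes\cL^{-1})$. Suppose that
$H^0(\cL)$ has a subspace $V$ of codimension $o(g)$ such that the rational
differentials in $VV'$ have trace zero under $x:C\to\bP^1$. Then
\[
h^0(\cL)\le\frac{e^2}{4p}+o(g).
\]
\end{proposition}

\begin{proof}
Let $v=\dim V$ and $v'=\dim V'$. We may assume $v>0$. If $v'=0$, then
$h^0(\cL)=e-p+1\le e^2/4p+1$. Assume $v'>0$.

Both $V$ and $V'$ consist of sections of line bundles of degree $O(g)$ on
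$C$, because the conductor of $Y$ has degree at most $2(p-g)$. So the
profiles $\dim V_\lambda$ and $\dim V'_\lambda$ have width $O(g/\gamma)$.
The spaces $(VV')_\lambda$ lie in the kernel of the trace, which is a
proper $K(x)$-subspace. By \eqref{kneser} and Lemma~\ref{profiles}(1),
\[
(\sqrt v+\sqrt{v'})^2\le\dim VV'+o(g)\le p+o(g).
\]
Hence $v'\le p-2\sqrt{pv}+v+o(g)$. Riemann--Roch gives $v'=v+p-e+o(g)$, and
so $2\sqrt{pv}\le e+o(g)$.
\end{proof}

Regular differentials on $C$ have trace zero. Taking $Y=C$ we get:

\begin{corollary}\label{smooth}
A line bundle on $C$ of degree $e$, with $0\le e=O(g)$, has at most
$e^2/4g+o(g)$ independent sections.
\end{corollary}

\section{Closed forms and cuspidal curves}\label{s:flat}

Choose a non constant $t\in\bC(B)$ and put
$E=\Omega^1_S|_C=\Omega^1_{C/\bC}$. The sequence
\begin{equation}\label{ks}
0\to\cO_C\,dt\to E\to\omega_C\to0
\end{equation}
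does not split, since $\pi$ is not isotrivial. It shows that
$\det E\cong\omega_C$, that $h^0(E)\le g+1$, and that the line subbundles
of $E$ have degree at most $2g-2$, also after extending $K$.

By the lifting lemma of Pirola and Torelli (\cite{PT}, see also
\cite[\S2.2]{GST}), the flat sections of the unitary summand over a small
disc $\Delta$ of regular values are the restrictions of closed holomorphic
$1$-forms on $\pi^{-1}(\Delta)$. Let $W\subset H^0(E)$ be the preimage of
the generic fiber of the unitary summand. Then
\begin{equation}\label{flat}
dt\in W,\qquad dW\subset dt\wedge W,\qquad
n:=\dim_KW=u_\pi+1>(\tfrac12+\varepsilon)g .
\end{equation}
These are the only properties of $W$ that we use. To bound only $q_\pi$,
one can take instead the $K$-span of $dt$ and $H^0(S,\Omega^1_S)$.

Choose a basis $\omega_i$ of $W$ and write $d\omega_i=dt\wedge\omega_i'$
with $\omega_i'\in W$. Put
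$\nabla(\sum c_i\omega_i)=\sum(\dot c_i\omega_i+c_i\omega_i')$, where the
dot denotes $d/dt$ on $K$. Then $\nabla:W\to W$ satisfies
\[
d\omega=dt\wedge\nabla\omega,\qquad
\nabla(c\omega)=\dot c\,\omega+c\nabla\omega\quad(c\in K).
\]

In the rest of this section $E$ is unstable, and $L\subset E$ is its line
subbundle of degree greater than $g-1$. The nowhere vanishing section $dt$
does not lie in $L$. Let $R$ be the divisor of its image in $E/L$. Then
\[
E/L=\cO_C(R),\qquad L\cong\omega_C(-R),\qquad 0<r:=\deg R<g-1,
\]
where $r>0$ because \eqref{ks} does not split. The map
$E\to\cO_C(R)\subset F$ is the contraction $\iota_\partial$ with a
$\bC$-derivation $\partial$ of $F$ such that $\partial t=1$. The Bott
connection $D\eta=\iota_\partial d\eta$ acts on $L_F$ and satisfies
$D(f\eta)=(\partial f)\eta+fD\eta$. We have
$\partial\cO_C\subset\cO_C(R)$ and $DL\subset L(R)$. For $j\ge0$ define
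\[
\cO_j=\{f\in\cO_C:\partial^if\in\cO_C\text{ for }i\le j\},\qquad
\cL_j=\{\eta\in L:D^i\eta\in L\text{ for }i\le j\}.
\]

\begin{lemma}\label{cusps}
The sheaf $\cO_j$ is the structure sheaf of an integral curve $C_j$ with
normalization $C$, unibranch singularities and arithmetic genus $g+jr$. The
sheaf $\cL_j$ is a line bundle of degree $2g-2-r$ on $C_j$. If $P$ has
multiplicity $m\ge1$ in $R$ and $\zeta$ is a local parameter at $P$, then
\begin{equation}\label{local}
\widehat\cO_{j,P}=K[[w]]+\zeta^{j(m+1)}K[[\zeta]]
\end{equation}
for some $w$ of order $m+1$.
\end{lemma}

\begin{proof}
By the Leibniz rule $\cO_j$ is a sheaf of $K$-algebras and $\cL_j$ is an
$\cO_j$-module. Away from $R$ they equal $\cO_C$ and $L$. The sheaf
$\cO_{j+1}$ is the kernel of the $K$-linear map
$\partial^{j+1}:\cO_j\to\cO_C(R)/\cO_C$, so $\cO_j$ has colength at most
$jm$ at $P$.

On the other hand, $\partial\zeta$ has a pole of order exactly $m$, since
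$dt$ and $d\zeta$ generate $E$ at $P$. Hence
$\ord_P\partial f=\ord_Pf-(m+1)$ whenever $\ord_Pf>0$. It follows that an
element of $\cO_{j,P}$ of order less than $j(m+1)$ has order divisible by
$m+1$. This excludes $jm$ orders. So the colength is exactly $jm$ and all
other orders occur, which gives \eqref{local} and the genus.

The same argument applies to $\cL_j$ and $D$. Thus $\cL_{j,P}$ has colength
$jm$ and contains a generator $\alpha$ of $L_P$. Comparing colengths,
$\cL_{j,P}=\cO_{j,P}\,\alpha$.
\end{proof}

\begin{lemma}\label{descent}
For every $j\ge0$ we have $h^0(C_j,\cL_j)\ge n-1-(j+1)(h^0(R)-1)$.
\end{lemma}

\begin{proof}
The space $W^0=W\cap H^0(L)$ has dimension at least $n-h^0(R)$. For
$\omega\in W^0$ we have
$D\omega=\nabla\omega-(\iota_\partial\nabla\omega)\,dt$. So $D\omega\in W^0$
exactly when $\omega$ is in the kernel of the $K$-linear map
\[
\sigma:W^0\to H^0(R)/K,\qquad \sigma(\omega)=\iota_\partial\nabla\omega .
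\]
Let $W^j=\{\omega:D^i\omega\in W^0\text{ for }0\le i\le j\}$, a subspace of
$H^0(\cL_j)$. The map $\sigma D^j$ is $K$-linear on $W^j$ by the Leibniz
rule, and its kernel is $W^{j+1}$. Each step therefore lowers the dimension
by at most $h^0(R)-1$.
\end{proof}

After passing to a subsequence we are in one of three cases: $E$ is
semistable, or $r=o(g)$, or $r/g$ has a positive limit. We take them in
turn.

\section{The case $E$ semistable}\label{s:ss}

\begin{proposition}\label{ss}
If $E$ is semistable, then $h^0(E)\le g/2+o(g)$.
\end{proposition}

\begin{proof}
Let $V=H^0(E)$. We may assume $\dim V\ge2$, and then $V$ spans $E_F$ by
\eqref{ks}. Choose a line subbundle $L\subset E$ such that $L_F$ contains a
nonzero element of the last nonzero space $V_\lambda$, and let $M=E/L$. Let
$\rho_1(\lambda)$ and $\rho_2(\lambda)$ be the $K(x)$-dimensions of
$V_\lambda\cap L_F$ and of the image of $V_\lambda$ in $M_F$. These are
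profiles. Their areas add up to $h^0(E)$, and their widths satisfy
$a_2\le a_1=O(g/\gamma)$. Let $h_1,h_2$ be their heights.

Suppose first that $h_1\le h_2$. Under $L\otimes M=\omega_C$ we have
\[
(V_\lambda\cap L_F)\wedge V_\mu\subset H^0(\omega_C)_{\lambda+\mu},
\]
and the right hand side lies in the kernel of the trace. By \eqref{kneser},
Lemma~\ref{profiles}(2) applies with
$\kappa(\lambda)=\dim H^0(\omega_C)_\lambda$. It gives
$g\ge2h^0(E)-o(g)$.

Suppose now that $h_1>h_2$. Let $\cU\subset x_*E$ be the subsheaf generated
by $V$. It is globally generated on $\bP^1$, so $\chi(\cU)=h^0(E)$. The
sheaves $\cU_1=\cU\cap x_*L$ and $\cU_2=\cU/\cU_1\subset x_*M$ have ranks
$h_1$ and $h_2$. For every integer $c\ge0$ we get
\begin{align*}
h^0(L(cA))+h^0(M(-cA))&\ge\chi(\cU_1(c))+\chi(\cU_2(-c))\\
&=h^0(E)+c(h_1-h_2)\ \ge\ h^0(E).
\end{align*}
By semistability $\deg L\le g-1$. So we can choose $c\ge0$ such that both
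$L(cA)$ and $M(-cA)$ have degree within $\gamma$ of $g-1$. By
Corollary~\ref{smooth}, each of them has at most $g/4+o(g)$ independent
sections.
\end{proof}

This contradicts \eqref{flat}, and proves assertion (1) of
Theorem~\ref{main}. From now on $E$ is unstable and we use the notation of
section~\ref{s:flat}.

\section{The case $r=o(g)$}\label{s:small}

We use a weak form of Castelnuovo's bound \cite[Ch.~3]{H}: an integral non
degenerate curve of degree $e$ in $\bP^s$, $s\ge2$, has arithmetic genus at
most $e^2/(2(s-1))$.

\begin{proposition}\label{small}
The case $r=o(g)$ does not occur.
\end{proposition}

\begin{proof}
Assume $r=o(g)$ and put $s=h^0(R)-1$. If $s\ge1$ and $|R|$ is not
birational, then $s\le r/\delta$. If it is birational, then $s\ge2$ and
Castelnuovo's bound gives $s\le r^2/g$. In all cases $s/r\to0$.

Take $j=\lceil6g/r\rceil$ and $V=H^0(\cL_j)$. By Lemma~\ref{descent},
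$\dim V\ge n-o(g)\ge g/2$. As $\deg L<2g$, the map defined by $V$ has
bounded degree onto its image $Y$. Since $\delta\to\infty$, it is
birational, and
\begin{equation}\label{upper}
p_a(Y)\le(4+o(1))g .
\end{equation}

Let $P$ have multiplicity $m\ge1$ in $R$ and multiplicity $b$ in the base
divisor of $V\subset H^0(C,L)$. We claim that the branch of $Y$ at $P$
contributes at least $jm-b$ to $p_a(Y)-g$. This is clear if $b\ge j(m+1)$.
Otherwise $b=c(m+1)$ with $c<j$, by \eqref{local}. Choose $\eta_0\in V$ of
order $b$. After cancelling $w^c$, we see that all the ratios
$\eta/\eta_0$ with $\eta\in V$ lie in the local ring
\[
K[[w]]+\zeta^{(j-c)(m+1)}K[[\zeta]].
\]
This ring has colength $(j-c)m\ge jm-b$, which proves the claim.

Summing over $P$ gives $p_a(Y)\ge g+jr-\deg L\ge5g$, against
\eqref{upper}.
\end{proof}

\section{The case $r/g\to\tau>0$}\label{s:large}

We want to apply Proposition~\ref{clifford} to $\cL_j$. The difficulty is
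that $x$ need not be regular on $C_j$, so differentials on $C_j$ need not
have trace zero. The next result shows that $x$ is nearly regular there.

\begin{proposition}\label{derivative}
If $y\in F$ has degree $o(g)$, then so does $\partial y$.
\end{proposition}

\begin{proof}
We may assume $y\notin K$. Let $A_y$ be its divisor of poles and put
$\mu=\partial y\in H^0(R+2A_y)$. Let $R'\le R$ be the smallest effective
divisor with $\mu\in H^0(R'+2A_y)$, and let $r'=\deg R'$. We must show that
$r'=o(g)$. If not, we may assume that
\[
J=\lfloor\deg L/r'\rfloor
\]
is a constant. Choose integers $m\to\infty$ such that $A'=(m+2)A_y$ has
degree $o(g)$. We will prove
\begin{equation}\label{key}
n\le h^0(R)+J\,h^0(R')+h^0(L(-JR'))+o(g).
\end{equation}

\emph{Step 1: polynomials with coefficients in $W$.} Let $\cP$ be the space
of polynomials $\Omega=\sum_{i\le m}z^i\omega_i$ with $\omega_i\in W$.
Expand
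\[
\Omega=\sum_{i\le m}(z-y)^i\,\Omega_{(i)},\qquad
\Omega_{(i)}\in H^0(E(mA_y)).
\]
Let $\cP_j$ be the subspace where $\Omega_{(i)}=0$ for $i<j$, and let
$G_j=\{\Omega_{(j)}:\Omega\in\cP_j\}$. Differentiation in $z$ shows that
$G_{j+1}\subset G_j$. Also $\dim G_0\le h^0(E(A'))\le2g$. Hence
\[
(m+1)n=\sum_{j=0}^m\dim G_j\le2gJ+(m+1)\dim G_J ,
\]
and so $\dim G_J\ge n-o(g)$. Projecting to $(E/L)(A')$ we find
\begin{equation}\label{GJ}
\dim(G_J\cap L_F)\ge n-h^0(R)-o(g).
\end{equation}

\emph{Step 2: $\nabla$ multiplies the leading coefficient by $\mu$.} Let
$\nabla$ and $d$ act on the coefficients $\omega_i$, with $z$ constant.
From $d\Omega=dt\wedge\nabla\Omega$ we get
\[
dt\wedge(\nabla\Omega)_{(i)}=d\,\Omega_{(i)}-(i+1)\,dy\wedge\Omega_{(i+1)} .
\]
Put $\cQ_j=\{\Omega\in\cP_j:\Omega_{(j)}\in L_F\}$. Let $1\le j\le J$ and
$\Omega\in\cQ_j$. Since $dy-\mu\,dt\in L_F$, we have
$dy\wedge\Omega_{(j)}=\mu\,dt\wedge\Omega_{(j)}$. Therefore
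\[
(\nabla\Omega)_{(i)}=f_i\,dt\quad(i<j-1),\qquad
(\nabla\Omega)_{(j-1)}=-j\mu\,\Omega_{(j)}+f_{j-1}\,dt
\]
with $f_i\in F$. As $dt$ vanishes nowhere, $f_i\in H^0(A')$ for $i<j-1$,
and $f_{j-1}\in H^0(R'+A')$.

The map $\varphi_j(\Omega)=(f_0,\dots,f_{j-1})$ is $K$-linear on $\cQ_j$,
because $\nabla(c\Omega)-c\nabla\Omega\in\cP_j$. Its rank is at most
$h^0(R')+o(g)$. On its kernel $\cQ_j'$ we have
\[
\nabla\Omega\in\cQ_{j-1},\qquad
(\nabla\Omega)_{(j-1)}=-j\mu\,\Omega_{(j)} .
\]
Note also that $\cQ'_j\subset\cQ'_{j-1}$ for $j\ge2$.

\emph{Step 3: iteration.} For $0\le k\le J$ let
\[
\cQ^{(k)}=\{\Omega\in\cQ_J:\nabla^i\Omega\in\cQ'_{J-i}\text{ for }0\le i<k\}.
\]
Let $k<J$. By the Leibniz rule and the inclusions just noted,
$\varphi_{J-k}\nabla^k$ is $K$-linear on $\cQ^{(k)}$, with kernel
$\cQ^{(k+1)}$. Hence $\cQ^{(J)}$ has codimension at most $J\,h^0(R')+o(g)$
in $\cQ_J$. For $\Omega\in\cQ^{(J)}$,
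\[
(-1)^JJ!\,\mu^J\,\Omega_{(J)}=(\nabla^J\Omega)_{(0)}\in H^0(L(A')).
\]
The divisor of poles of $\mu$ contains $R'$, so
$\Omega_{(J)}\in H^0(L(A'-JR'))$. Together with \eqref{GJ} this proves
\eqref{key}.

\emph{Step 4: conclusion.} Let $e=\deg L-Jr'$, so that $0\le e<r'\le r$.
Applying Corollary~\ref{smooth} to each term of \eqref{key},
\[
n\le\frac{r^2+Jr'^2+e^2}{4g}+o(g)
\le\frac{r(r+\deg L)}{4g}+o(g)\le\frac r2+o(g).
\]
Since $r<g$, this contradicts \eqref{flat}.
\end{proof}

Let $y$ be a non constant function of degree $o(g)$. After a change of
coordinate on $\bP^1$ it has no poles on $R$. If $P$ has multiplicity $m$
in $R$ and multiplicity $m'<m$ in the ramification divisor of $y$, then
$\partial y$ has a pole of order $m-m'$ at $P$. By
Proposition~\ref{derivative} these differences add up to $o(g)$. This
proves assertion (2) of Theorem~\ref{main}.

\begin{proposition}\label{Cj}
For every fixed $j\ge0$,
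\[
h^0(C_j,\cL_j)\le\frac{(2g-r)^2}{4(g+jr)}+o(g).
\]
\end{proposition}

\begin{proof}
We may assume that $A$ is disjoint from $R$. Let $Z$ be $j$ times the sum
of the divisors of poles of $\partial x,\dots,\partial^jx$. By
Proposition~\ref{derivative}, applied $j$ times, $\deg Z=o(g)$. For
$Q\in K[x]$ and $i\le j$, the poles of $\partial^iQ$ outside $A$ are
bounded by $Z$. Put
\[
V=\{\eta\in H^0(\cL_j):D^i\eta\in H^0(L(-Z))\text{ for }0\le i\le j\}.
\]
Each of these conditions is $K$-linear once the previous ones hold, so $V$
has codimension at most $(j+1)\deg Z=o(g)$. By the Leibniz rule, $Q\eta$ is
a section of $\cL_j$ outside $A$ for all $\eta\in V$ and $Q\in K[x]$.

Now let $\eta'\in H^0(\omega_{C_j}\otimes\cL_j^{-1})$. Then $Q\eta\eta'$ is
a section of $\omega_{C_j}$ outside $A$, so all its residues there vanish.
As $Q$ is arbitrary, the trace of $\eta\eta'$ has no poles on the affine
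line. It has none at infinity either, because $C_j$ is smooth along $A$.
Hence the trace is zero, and Proposition~\ref{clifford} applies.
\end{proof}

We can now finish. By Corollary~\ref{smooth}, $h^0(R)\le r^2/4g+o(g)$.
Comparing Lemma~\ref{descent} with Proposition~\ref{Cj}, we find for every
integer $j\ge0$
\[
\limsup\frac ng\le\Phi_j(\tau):=
\frac{(j+1)\tau^2}4+\frac{(2-\tau)^2}{4(1+j\tau)} ,
\]
where $0<\tau\le1$. A direct computation gives
\begin{equation}\label{factor}
\Phi_j(\tau)-\frac12=
\frac{\big(j\tau-(1-\tau)\big)\big(j\tau^2-2(1-\tau)\big)}{4(1+j\tau)} .
\end{equation}

Suppose that $\tau\le\sqrt3-1$, and take $j=\lceil(1-\tau)/\tau\rceil$. The
first factor in the numerator is nonnegative. The second is nonpositive: if
$\tau\ge1/2$, then $j=1$ and $\tau^2\le2(1-\tau)$, while if $\tau<1/2$,
then $j\tau^2\le\tau<2(1-\tau)$. So $\limsup n/g\le1/2$, against
\eqref{flat}. Hence $\tau>\sqrt3-1$, which is assertion (3).

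The function $\Phi_1$ is convex, with $\Phi_1(\sqrt3-1)=1/2$ and
$\Phi_1(4/5)=13/25$, so $\Phi_1\le13/25$ between these points. For
$4/5\le\tau\le1$ we have
$\Phi_0(\tau)=\frac12+\frac12(1-\tau)^2\le13/25$. In all cases
\[
\limsup\frac{u_\pi}g\le\frac{13}{25}=\frac12+\frac1{50}.
\]
Thus the sequence \eqref{seq} cannot consist of counterexamples, and
Theorem~\ref{main} follows.

\begin{remark}
By \eqref{factor}, the real value $j=(1-\tau)/\tau$ would give exactly the
coefficient $1/2$ for every $\tau$. The loss of $g/50$ arises because the
curves $C_j$ exist only for integer $j$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} A. Albano, G. P. Pirola, \emph{Dihedral monodromy and Xiao
fibrations}, Ann. Mat. Pura Appl. 195 (2016); arXiv:1406.6308.

\bibitem{BGN} M. \'A. Barja, V. Gonz\'alez-Alonso, J. C. Naranjo,
\emph{Xiao's conjecture for general fibred surfaces}, J. Reine Angew. Math.
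739 (2018), 297--308.

\bibitem{Cai} J.-X. Cai, \emph{Irregularity of certain algebraic fiber
spaces}, Manuscripta Math. 95 (1998), 273--287.

\bibitem{CD} F. Catanese, M. Dettweiler, \emph{Vector bundles on curves
coming from variation of Hodge structures}, Internat. J. Math. 27 (2016),
1640001.

\bibitem{CZ} A. Couvreur, G. Z\'emor, \emph{Freiman's $3k-4$ theorem for
function fields}, preprint, 2024.

\bibitem{FNP} F. F. Favale, J. C. Naranjo, G. P. Pirola, \emph{On the Xiao
conjecture for plane curves}, arXiv:1703.07173.

\bibitem{GA} V. Gonz\'alez-Alonso, \emph{On deformations of curves
supported on rigid divisors}, arXiv:1401.7466.

\bibitem{GST} V. Gonz\'alez-Alonso, L. Stoppino, S. Torelli, \emph{On the
rank of the flat unitary summand of the Hodge bundle}, arXiv:1709.05670.

\bibitem{H} J. Harris, with the collaboration of D. Eisenbud, \emph{Curves
in projective space}, Presses de l'Universit\'e de Montr\'eal, 1982.

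\bibitem{HLX} X.-D. Hou, K. H. Leung, Q. Xiang, \emph{A generalization of
an addition theorem of Kneser}, J. Number Theory 97 (2002), 1--9.

\bibitem{Lu} X. Lu, \emph{Family of curves with large unitary summand in
the Hodge bundle}, Math. Z. 291 (2019).

\bibitem{O} A. Okounkov, \emph{Brunn--Minkowski inequality for
multiplicities}, Invent. Math. 125 (1996), 405--411.

\bibitem{P} G. P. Pirola, \emph{On a conjecture of Xiao}, J. Reine Angew.
Math. 431 (1992), 75--89.

\bibitem{PT} G. P. Pirola, S. Torelli, \emph{Massey products and Fujita
decompositions on fibrations of curves}, Collect. Math. 71 (2020), 39--61.

\bibitem{Se} J.-P. Serre, \emph{Algebraic groups and class fields},
Graduate Texts in Mathematics 117, Springer, 1988.

\bibitem{X2} G. Xiao, \emph{Fibered algebraic surfaces with low slope},
Math. Ann. 276 (1987), 449--466.

\bibitem{X1} G. Xiao, \emph{Irregularity of surfaces with a linear pencil},
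Duke Math. J. 55 (1987), 597--602.

\end{thebibliography}

\end{document}
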